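\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}_0}
\newcommand{\ee}{\mathbb{E}\,}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[Localization in the Hierarchical Anderson Model]{A Short Proof of Localization in the\\ Hierarchical Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B80, 82B44}
\keywords{Hierarchical Anderson model, eigenfunction correlator, self-avoiding walk, eigenvalue statistics}

\begin{abstract}
We give an elementary proof of the theorem of von Soosten and Warzel on the decay of eigenfunction correlators in the hierarchical Anderson model. The Green function is expanded in self-avoiding walks through a family of balls which has at most two members of each radius. Under the non-concentration hypothesis of the original theorem, this expansion converges at any disorder strength. No renormalization of the operator, decoupling inequality, or tail condition on the single-site density is needed. We also give a short proof of Poisson statistics, which at almost every energy requires no non-concentration hypothesis.
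\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In the hierarchical models of F.~Dyson~\cite{Dyson}, a block of sites interacts with its surroundings through a single collective variable. This makes them a useful testing ground for questions which involve many length scales, among them the localization of a quantum particle by a random potential.

The hierarchical version of Anderson's model was first considered by A.~Bovier~\cite{Bovier}. Pure-point spectrum was established by S.~Molchanov~\cite{Molchanov} for Cauchy disorder, and by E.~Kritchevski~\cite{K1,K2} for general densities and sufficiently small spectral dimension. After numerical work~\cite{MLPS} had suggested extended states in higher dimensions, P.~von~Soosten and S.~Warzel~\cite{vSW} found a criterion, applicable in any dimension, which implies decay of the eigenfunction correlator and Poisson statistics. Their proof of localization renormalizes the operator into the regime of large disorder and then carries the resulting bounds back to the original scale. The purpose of this paper is to show that one direct expansion replaces both steps.

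We now fix the model and the hypothesis, both of which are taken from~\cite{vSW}. A \emph{ball} of radius $r(B)=r\ge0$ in $\nn=\{0,1,2,\dots\}$ is a set of the form $B=\{a2^r,\dots,(a+1)2^r-1\}$ with $a\in\nn$. We write $B_r(j)$ for the ball of radius $r$ containing $j$, and $B_r=B_r(0)$. The least radius of a ball containing both $j$ and $k$ defines an ultrametric $d(j,k)$. Let $P_B$ be the orthogonal projection onto the unit vector $\varphi_B=|B|^{-1/2}1_B$. The Hamiltonian on $\ell^2(\nn)$ is
\[
H=\Delta+V,\qquad \Delta=\sum_{r\ge1}p_r\sum_{r(B)=r}P_B,\qquad |p_r|\le\epsilon\,2^{-cr},
\]
where the $p_r$ are real and $\epsilon,c>0$ are arbitrary. For $p_r=\epsilon 2^{-cr}$ the spectral dimension is $2/c$. The potential $V$ multiplies by independent random variables $V_j$ with a common density $\varrho\in L^\infty$.

If $X$ and $Y$ are independent with density $\varrho$, let $T_p\varrho$ be the density of
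\[
\Big(\frac1{2X}+\frac1{2Y}\Big)^{-1}+p .
\]
Given a set of energies $I\subset\rr$, put $\varrho_E=\varrho(\,\cdot+E)$ and
\[
M_0=\|\varrho\|_\infty,\qquad M_r=\sup_{E\in I}\|T_{p_r}\cdots T_{p_1}\varrho_E\|_\infty .
\]

\begin{assumption}\label{ass}
For some $\delta>0$, one has $M_r=\mathcal O(2^{(c-\delta)r})$.
\end{assumption}

In~\cite[App.~A]{vSW} this hypothesis is verified with $I=\rr$ in three cases:
\begin{itemize}
\item for every bounded density when $c>1$,
\item for Gaussian densities when $c>1/2$,
\item for convolutions with a Cauchy density when $c>0$.
\end{itemize}

\section{Main Results}\label{results}

For finite $\Lambda\subset\nn$, let $H_\Lambda$ be the compression of $H$ to $\ell^2(\Lambda)$, and abbreviate $H_n=H_{B_n}$. The eigenfunction correlator (EC) of $H_n$ in a Borel set $J\subset\rr$ is
\[
Q_n(j,k;J)=\sum_{\lambda\in\sigma(H_n)\cap J}\big|\langle\delta_j,1_{\{\lambda\}}(H_n)\delta_k\rangle\big|
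\]
if $j,k\in B_n$, and zero otherwise. It dominates $|\langle\delta_j,f(H_n)\delta_k\rangle|$ for all $|f|\le1_J$, and so controls the time evolution.

\begin{theorem}[EC localization]\label{thm:loc}
Let Assumption~\ref{ass} hold in $I$ and let $0<\mu<c$. There is $C<\infty$ such that, for all Borel sets $J\subset I$,
\[
\sup_{n\ge1}\ \sup_{j\in\nn}\ \sum_{k\in\nn}2^{\mu d(j,k)}\,\ee Q_n(j,k;J)\le C|J| .
\]
\end{theorem}

Taking $J=I$ to be a bounded interval gives the main theorem of~\cite{vSW} (Theorem~2.1 there). That paper also assumes $\varrho(v)\le C/(1+v^2)$, which we do not need. The proof is given in Sections~\ref{sec:ball} and~\ref{sec:loc}. Its last step uses a standard spectral averaging inequality, which is proved in Appendix~\ref{app}, so that no result is quoted from the literature.

The other main theorem of~\cite{vSW} describes the rescaled eigenvalue process
\[
\mu_n(f)=\tr f\big(2^n(H_n-E)\big)
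\]
in terms of the density of states $\nu(J)=\ee\langle\delta_0,1_J(H)\delta_0\rangle$. This measure has a bounded density, which we denote by $\nu(E)$.

\begin{theorem}[Poisson statistics]\label{thm:poisson}
The distributional limit of $\mu_n$ is the Poisson process of intensity $\nu(E)$
\begin{enumerate}
\item[(i)] at every Lebesgue point $E$ of $\nu$ which lies in an open set $I$ where Assumption~\ref{ass} holds;
\item[(ii)] at almost every $E\in\rr$, whether or not Assumption~\ref{ass} holds.
\end{enumerate}
\end{theorem}

Part~(i) is~\cite[Thm.~2.4]{vSW}. Part~(ii) extends the almost-everywhere result of~\cite{K3} from $c>2$ to all $c>0$. Both are proved in Section~\ref{sec:poisson}, which is not needed for Theorem~\ref{thm:loc}.

We close this section by comparing the method with earlier work. The localization proof in~\cite{vSW} combines four ingredients: a formula recovering the Green function from that of the renormalized operator, a two-sided decoupling inequality for Cauchy variables which controls the factors in this formula, a comparison with a partly Cauchy potential, and a large-disorder theorem. None of them is used here. We retain the interpretation of $T_{p_r}\cdots T_{p_1}\varrho_E$ given in~\cite[Cor.~3.4]{vSW}, and prove it directly in Lemma~\ref{lem:law} by a rank-one recursion of the kind used in~\cite{Molchanov,K2}.

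Our general tools are classical. Fractional moments were introduced by M.~Aizenman and S.~Molchanov~\cite{AM}, and their link to eigenfunction correlators is due to Aizenman~\cite{Aizenman}. The self-avoiding walk expansion appears already in~\cite{Anderson}; we use it in the form found in~\cite{Hundertmark,Tautenhahn,Schenker}. Walks through distinct boxes are used at strong disorder in~\cite{ES}, and path sums over hierarchical blocks occur in work on the $H^{2|2}$ model~\cite{WZ}. What we add is the observation that, on the coarsest partition into balls which isolates the two endpoints, the expansion converges without any small parameter.

\section{The Effective Potential of a Ball}\label{sec:ball}

In this section we show that a ball of radius $r$ behaves like a single site whose potential has the density $T_{p_r}\cdots T_{p_1}\varrho_E$.

These densities exist and are bounded. Indeed, $x\mapsto 2xy/(x+y)$ has derivative $2y^2/(x+y)^2\ge1/2$ on the interval $|x|<|y|$. Treating the events $|X|<|Y|$ and $|Y|<|X|$ separately gives $\|T_p\varrho\|_\infty\le4\|\varrho\|_\infty$. In particular, every $M_r$ is finite.

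If $A$ and $B$ are disjoint balls, then $d(x,y)$ and $\langle\delta_x,\Delta\delta_y\rangle$ do not depend on the choice of $x\in A$ and $y\in B$. Their values $d(A,B)$ and $h(A,B)=\sum_{r\ge d(A,B)}2^{-r}p_r$ satisfy
\begin{equation}\label{eq:hop}
d(A,B)\ge1+\max\{r(A),r(B)\},\qquad |h(A,B)|\le2\epsilon\,2^{-(1+c)d(A,B)} .
\end{equation}
For a ball $B$ of radius $r$, we separate off the contribution of larger balls by writing
\[
H_B=H_B^0+\alpha_rP_B,\qquad \alpha_r=\sum_{l>r}2^{r-l}p_l .
\]
Thus $H^0_{\{j\}}=V_j$, and if $B'$ and $B''$ are the two halves of $B$, then
\begin{equation}\label{eq:halves}
H^0_B=\big(H^0_{B'}\oplus H^0_{B''}\big)+p_rP_B .
\end{equation}

Fix $E\in\rr$. The matrices $H_\Lambda-E$ and $H_B^0-E$ are almost surely invertible, since their determinants are non-zero polynomials in the potential. We recall the rank-one formula: if $K$ is an invertible matrix on $\ell^2(B)$ with $\langle\varphi_B,K^{-1}\varphi_B\rangle=1/\Phi\neq0$, then $K+\tau P_B$ is invertible for $\tau\ne-\Phi$, and
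\begin{equation}\label{eq:rankone}
\langle\varphi_B,(K+\tau P_B)^{-1}\varphi_B\rangle=\frac1{\Phi+\tau}.
\end{equation}

\begin{lemma}\label{lem:law}
For a ball $B$ of radius $r$, the random variable
\[
\Phi_B(E)=\langle\varphi_B,(H_B^0-E)^{-1}\varphi_B\rangle^{-1}
\]
is almost surely well defined and has the density $T_{p_r}\cdots T_{p_1}\varrho_E$.
\end{lemma}

\begin{proof}
We use induction on $r$, starting from $\Phi_{\{j\}}=V_j-E$. The variables $\Phi_{B'}$ and $\Phi_{B''}$ are independent and have densities, so their sum is almost surely non-zero. Since $\varphi_B=(\varphi_{B'}+\varphi_{B''})/\sqrt2$, equations~\eqref{eq:halves} and~\eqref{eq:rankone} give
\[
\Phi_B=\Big(\frac1{2\Phi_{B'}}+\frac1{2\Phi_{B''}}\Big)^{-1}+p_r . \qedhere
\]
\end{proof}

For balls $A,B$ contained in a finite set $\Lambda$, define the Green function
\[
G_\Lambda(A,B)=\langle1_A,(H_\Lambda-E)^{-1}1_B\rangle .
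\]

\begin{lemma}\label{lem:apriori}
Let $E\in I$ and $0<s<1$. If $B\subset\Lambda$ is a ball of radius $r$, then
\[
\ee\big[\,|G_\Lambda(B,B)|^s\ \big|\ V_x,\ x\notin B\,\big]\le g_r:=\frac{(2^{r+1}M_r)^s}{1-s}.
\]
\end{lemma}

\begin{proof}
The block of $H_\Lambda$ which maps $\ell^2(\Lambda\setminus B)$ to $\ell^2(B)$ has identical rows, so it equals $|\varphi_B\rangle\langle b|$ for a deterministic vector $b$. By the Schur complement formula, the compression of $(H_\Lambda-E)^{-1}$ to $\ell^2(B)$ is the inverse of $H_B^0-E+\tau P_B$, where
\[
\tau=\alpha_r-\langle b,(H_{\Lambda\setminus B}-E)^{-1}b\rangle
\]
depends only on the potential outside $B$. Hence $G_\Lambda(B,B)=2^r/(\Phi_B+\tau)$ by~\eqref{eq:rankone}. The variable $\Phi_B$ depends only on the potential inside $B$, and its density is at most $M_r$. For fixed $\tau$ we therefore have
\[
\ee|\Phi_B+\tau|^{-s}\le\int_0^\infty\min\{1,2M_r\,t^{-1/s}\}\,dt=\frac{(2M_r)^s}{1-s}. \qedhere
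\]
\end{proof}

\section{Proof of Localization}\label{sec:loc}

For $j,k\in B_n$, put $\Gamma_n(j,j;E)=1$ and
\begin{equation}\label{eq:Gamma}
\Gamma_n(j,k;E)=-\sum_{x\in B_n\setminus\{j\}}\langle\delta_j,\Delta\delta_x\rangle\,
\langle\delta_x,(H_{B_n\setminus\{j\}}-E)^{-1}\delta_k\rangle\qquad(k\ne j).
\end{equation}
As a function of $k$, this is the solution of the eigenvalue equation on $B_n\setminus\{j\}$ which equals one at $j$. The following estimate is the heart of the paper.

\begin{proposition}\label{prop:decay}
Let Assumption~\ref{ass} hold in $I$ and let $0<s<1$. There is $C_s<\infty$ such that
\[
\ee|\Gamma_n(j,k;E)|^s\le C_s\,2^{-s(1+c)d(j,k)}
\]
for all $n\geq 1$, $j,k\in B_n$ and $E\in I$.
\end{proposition}

\begin{proof}
We may assume $j\ne k$. Let $\mathcal B$ be the partition of $B_n\setminus\{j,k\}$ into maximal balls. By maximality, a member of radius $r$ is either $B_{r+1}(j)\setminus B_r(j)$ or $B_{r+1}(k)\setminus B_r(k)$. Thus \emph{$\mathcal B$ has at most two members of each radius}. We refer to $\{j\}$, $\{k\}$ and the members of $\mathcal B$ as cells.

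\smallskip
\emph{The expansion.} Let $\Lambda\ni k$ be a union of cells and let $A\neq\{k\}$ be one of these cells. The resolvent identity for $H_\Lambda$ and $H_A\oplus H_{\Lambda\setminus A}$ reads
\[
G_\Lambda(A,\{k\})=-G_\Lambda(A,A)\sum_{A'}h(A,A')\,G_{\Lambda\setminus A}(A',\{k\}),
\]
where $A'$ runs over the cells in $\Lambda\setminus A$. The sum does not involve the potential in $A$. Lemma~\ref{lem:apriori} and the subadditivity of $t\mapsto t^s$ therefore yield
\begin{equation}\label{eq:step}
\ee|G_\Lambda(A,\{k\})|^s\le g_{r(A)}\sum_{A'}|h(A,A')|^s\,\ee|G_{\Lambda\setminus A}(A',\{k\})|^s .
\end{equation}
Grouping the terms of~\eqref{eq:Gamma} by cells gives
\[
\Gamma_n(j,k;E)=-\sum_{A\ne\{j\}}h(\{j\},A)\,G_{B_n\setminus\{j\}}(A,\{k\}).
\]
We take fractional moments and iterate~\eqref{eq:step}. Each application removes a cell, so every branch of the iteration ends with a factor $\ee|G_\Lambda(\{k\},\{k\})|^s\le g_0$. The result is
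\begin{equation}\label{eq:walks}
\ee|\Gamma_n(j,k;E)|^s\le g_0\sum_{(A_1,\dots,A_L)}\ \prod_{i=0}^{L}|h(A_i,A_{i+1})|^s\prod_{i=1}^Lg_{r(A_i)} .
\end{equation}
Here the sum runs over all sequences of $L\ge0$ \emph{distinct} members of $\mathcal B$, and $A_0=\{j\}$, $A_{L+1}=\{k\}$.

\smallskip
\emph{The weight of one walk.} Since $d$ is an ultrametric, there is an index $\ell$ with $d(A_\ell,A_{\ell+1})\ge d(j,k)$. This step supplies the decay. We assign each earlier step to the cell it enters and each later step to the cell it leaves. Then each of $A_1,\dots,A_L$ receives exactly one step, and by~\eqref{eq:hop} the step assigned to $A_i$ has length at least $r(A_i)+1$. The corresponding summand in~\eqref{eq:walks} is thus at most
\[
(2\epsilon)^s\,2^{-s(1+c)d(j,k)}\prod_{i=1}^Lw_{r(A_i)},
\]
where
\[
w_r=\big(2\epsilon\,2^{-(1+c)(r+1)}\big)^sg_r=\frac{\big(2\epsilon\,2^{-c(r+1)}M_r\big)^s}{1-s}.
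\]
Assumption~\ref{ass} gives $w_r=\mathcal O(2^{-s\delta r})$, so we can fix $N$ with $\sum_{r\ge N}w_r\le1/4$.

\smallskip
\emph{The sum over walks.} A set of $L$ cells can be visited in $L!=\int_0^\infty t^Le^{-t}\,dt$ orders. Since each radius occurs at most twice in $\mathcal B$, and $1+x\le e^x$,
\begin{align*}
\sum_{(A_1,\dots,A_L)}\ \prod_{i=1}^Lw_{r(A_i)}
&=\int_0^\infty e^{-t}\prod_{A\in\mathcal B}\big(1+tw_{r(A)}\big)\,dt\\
&\le\int_0^\infty e^{-t/2}\prod_{r<N}(1+tw_r)^2\,dt .
\end{align*}
The last integral is finite and does not depend on $n$, $j$, $k$ or $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Choose $s<1$ with $s(1+c)>1+\mu$. Inserting Proposition~\ref{prop:decay} into the spectral averaging inequality of Lemma~\ref{lem:avg} gives
\[
\ee Q_n(j,k;J)\le C_s\|\varrho\|_\infty\,|J|\,2^{-s(1+c)d(j,k)} .
\]
At most $2^r$ sites $k$ satisfy $d(j,k)=r$, and $\sum_{r\geq 0}2^{(1+\mu-s(1+c))r}<\infty$.
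\end{proof}

Assumption~\ref{ass} entered only through the summability of $w_r$. Theorem~\ref{thm:loc} therefore remains true whenever $\sum_r(2^{-cr}M_r)^s<\infty$ for some $s\in(0,1)$.

\section{Proof of Poisson Statistics}\label{sec:poisson}

Following~\cite{Minami,K3,vSW}, we compare $H_n$ with the direct sum $H_{n,m}$ of the independent operators $H_B^0$, where $B$ runs over the balls of radius $m$ in $B_n$. As in~\cite{vSW}, the rank-one couplings are removed one at a time. The argument becomes shorter if one counts eigenvalues below a fixed energy instead of testing against Poisson kernels. Set
\[
q_r(t)=\pp\big(|\Phi_{B_r}(t)|\le\epsilon2^{-cr}\big),\qquad D_m(t)=2\sum_{r>m}2^{-r}q_r(t).
\]

We use two general bounds. The case $j=k$ of Lemma~\ref{lem:avg} is Wegner's estimate
\begin{equation}\label{eq:wegner}
\ee\langle\delta_j,1_J(H_n)\delta_j\rangle\le\|\varrho\|_\infty|J| .
\end{equation}
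Minami's estimate~\cite{Minami,CGK} applies to the sum of $V$ and any deterministic self-adjoint matrix on a finite set $\Lambda$. It states that the number $Z$ of eigenvalues in a bounded interval $J$ obeys
\begin{equation}\label{eq:minami}
\ee Z(Z-1)\le\big(\pi\|\varrho\|_\infty|\Lambda||J|\big)^2 .
\end{equation}

\begin{lemma}\label{lem:count}
If $m<n$ and $J=(a,b]$ is bounded, then
\begin{align}
2^{-n}\,\ee\big|\tr1_J(H_n)-\tr1_J(H_{n,m})\big|&\le D_m(a)+D_m(b),\label{eq:count1}\\
\big|\nu(J)-2^{-m}\,\ee\tr1_J(H^0_{B_m})\big|&\le D_m(a)+D_m(b).\label{eq:count2}
\end{align}
\end{lemma}

\begin{proof}
Adding $\tau P_B$ to $H_B^0$ changes the number of eigenvalues in $(-\infty,t]$ by at most one. If $|\Phi_B(t)|>|\tau|$, this number does not change at all, because $H_B^0+\tau'P_B-t$ is then invertible for all $|\tau'|\le|\tau|$. We apply this with $\tau=\alpha_n$ to $B_n$, noting that $|\alpha_n|\le\epsilon2^{-cn}$, and with $\tau=-p_r$ to each of the $2^{n-r}$ balls of radius $r$ in $B_n$, for $m<r\le n$. By~\eqref{eq:halves}, the counting functions of $H_n$ and $H_{n,m}$ at $t$ differ in $L^1(\pp)$ by at most
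\[
q_n(t)+\sum_{r=m+1}^n2^{n-r}q_r(t)\le2^nD_m(t).
\]
This proves~\eqref{eq:count1}.

The isometries of $B_n$ act transitively, so $2^{-n}\ee\tr1_J(H_n)=\ee\langle\delta_0,1_J(H_n)\delta_0\rangle$. These measures converge weakly to $\nu$, since $H_n\to H$ on the core of finitely supported vectors and hence in the strong resolvent sense. By~\eqref{eq:wegner}, $\nu$ has a bounded density, so the convergence holds on every interval. Letting $n\to\infty$ in~\eqref{eq:count1} now gives~\eqref{eq:count2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $m=\lfloor\theta n\rfloor$ with $0<\theta<1$. We first check that, for a suitable $\theta$,
\begin{equation}\label{eq:small}
\lim_{n\to\infty}2^nD_m(E+2^{-n}a)=0\qquad\text{for all }a\in\mathbb Q .
\end{equation}
In case~(i), Lemma~\ref{lem:law} gives $q_r\le2\epsilon2^{-cr}M_r$ on $I$. Thus $D_m=\mathcal O(2^{-(1+\delta)m})$ uniformly on $I$, and any $\theta>1/(1+\delta)$ will do.

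In case~(ii) we use Boole's identity~\cite[Prop.~8.2]{AW}, as is done for spectral localization in~\cite[App.~C]{vSW}. It says that the Borel transform $F$ of a finitely supported probability measure satisfies $|\{t\in\rr:|F(t)|\ge y\}|=2/y$ for $y>0$. Taking $F=1/\Phi_{B_r}$ gives $\int q_r=2\epsilon2^{-cr}$, and so $\int D_m=\mathcal O(2^{-(1+c)m})$. If $\theta>1/(1+c)$, the sum over $n$ of the terms in~\eqref{eq:small} is therefore integrable in $E$. Hence almost every $E$ satisfies~\eqref{eq:small} and is a Lebesgue point of $\nu$.

From here on the two cases are the same. Define $\tilde\mu_n$ like $\mu_n$, with $H_{n,m}$ in place of $H_n$. It is a sum of $L=2^{n-m}\to\infty$ independent copies of a point process $\xi_n$. Let $f$ be a non-negative linear combination of indicators of intervals $(a,b]$ with rational endpoints. By Lemma~\ref{lem:count}, \eqref{eq:small} and the Lebesgue point property,
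\[
\ee|\mu_n(f)-\tilde\mu_n(f)|\to0,\qquad L\,\ee\xi_n(1-e^{-f})\to\nu(E)\int(1-e^{-f})\,dt .
\]
If $Z$ counts the points of $\xi_n$ in a fixed bounded interval containing the support of $f$, then
\[
\big|1-e^{-\xi_n(f)}-\xi_n(1-e^{-f})\big|\le Z(Z-1),
\]
because the left side vanishes for $Z\le1$ and never exceeds $Z$. By~\eqref{eq:minami}, the right side has expectation $\mathcal O(L^{-2})$. Consequently
\[
\lim_{n\to\infty}\ee e^{-\mu_n(f)}=\lim_{n\to\infty}\big(\ee e^{-\xi_n(f)}\big)^L=\exp\Big(-\nu(E)\int(1-e^{-f})\,dt\Big).
\]
Since~\eqref{eq:wegner} gives $\ee\mu_n(|g|)\le\|\varrho\|_\infty\|g\|_1$, the limit of $\ee e^{-\mu_n(f)}$ is given by the same formula for all non-negative $f\in L^1$. This is the Laplace functional of the Poisson process of intensity $\nu(E)$.
\end{proof}

\appendix
\section{Spectral Averaging of Eigenfunction Correlators}\label{app}

For completeness, we prove the version of Aizenman's inequality~\cite{Aizenman} (see also~\cite[Ch.~7]{AW}) that was used above. Neither the hierarchical structure nor Assumption~\ref{ass} plays a role.

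\begin{lemma}\label{lem:avg}
For $0<s<1$, $j,k\in B_n$ and every Borel set $J\subset\rr$,
\[
\ee Q_n(j,k;J)\le\frac{\|\varrho\|_\infty}2\int_J\Big(\ee|\Gamma_n(j,k;E)|^s+\ee|\Gamma_n(k,j;E)|^s\Big)\,dE .
\]
\end{lemma}

\begin{proof}
Let $S(j,k)=\sum_\psi|\psi(j)|^{2-s}|\psi(k)|^s$, where $\psi$ runs over those members of an orthonormal eigenbasis of $H_n$ whose eigenvalues lie in $J$. The inequality of arithmetic and geometric means gives $2Q_n(j,k;J)\le S(j,k)+S(k,j)$, so it suffices to estimate $\ee S(j,k)$.

Fix the potential on $\Lambda=B_n\setminus\{j\}$ and let $b=1_\Lambda\Delta\delta_j$. For $E\notin\sigma(H_\Lambda)$, put
\[
u_E=\delta_j-(H_\Lambda-E)^{-1}b,\qquad v(E)=E-\langle\delta_j,\Delta\delta_j\rangle+\langle b,(H_\Lambda-E)^{-1}b\rangle .
\]
Then
\[
u_E(k)=\Gamma_n(j,k;E),\qquad (H_n-E)u_E=(V_j-v(E))\,\delta_j,\qquad v'(E)=\|u_E\|^2 .
\]
Every solution of the eigenvalue equation on $\Lambda$ is a multiple of $u_E$. Hence such an $E$ is an eigenvalue of $H_n$ exactly when $v(E)=V_j$, and its eigenspace is then spanned by $u_E$.

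Each of the finitely many $E\in\sigma(H_\Lambda)$ admits an eigenvector of $H_n$ with $\psi(j)\ne0$ for at most one value of $V_j$. Indeed, if $\psi$ and $\tilde\psi$ are eigenvectors at energy $E$ for the values $V_j$ and $\tilde V_j$, then self-adjointness gives $(V_j-\tilde V_j)\overline{\tilde\psi(j)}\psi(j)=0$. For almost every $V_j$ we thus have
\[
S(j,k)=\sum_{E\in J\setminus\sigma(H_\Lambda):\ v(E)=V_j}\frac{|u_E(k)|^s}{v'(E)} .
\]
Substituting $V_j=v(E)$ on each component of $\rr\setminus\sigma(H_\Lambda)$ yields
\[
\int S(j,k)\,\varrho(V_j)\,dV_j\le\|\varrho\|_\infty\int S(j,k)\,dV_j=\|\varrho\|_\infty\int_J|\Gamma_n(j,k;E)|^s\,dE .
\]
Averaging over the potential on $\Lambda$ completes the proof.
\end{proof}

\end{document}
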